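# Sharp thresholds for essential self-adjointness and uniqueness of the heat flow on graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weber proved that the physical Laplacian $\Delta$ of a locally finite graph is essentially self-adjoint. He also proved that bounded solutions of the heat equation are unique if $\Delta d\ge -C$, where $d$ is the distance to a root. We extend both theorems to sharp criteria. For nondecreasing $q\geq 1$, the operator $\Delta+V$ is essentially self-adjoint on every graph and for every $V\ge -q(d)$ if and only if $\sum 1/(nq(n))=\infty$. For uniqueness, the pointwise bound on $\Delta d$ may be replaced by a bound on its total violation in balls. We also obtain the exact volume test $\sum r^2/|B_r|=\infty$ in the combinatorial distance.

## 1. Known and new results

A *graph* $G=(X,E)$ is infinite, connected, locally finite and simple, with a root $o$. Write $d(x)$ for the distance from $o$ to $x$, and put $S_r=\{d=r\}$, $B_r=\{d\le r\}$ and $a_\pm=\max(\pm a,0)$. The physical Laplacian is
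$$\Delta f(x)=\sum_{y\sim x}\bigl(f(x)-f(y)\bigr).$$
Essential self-adjointness always refers to the domain $C_c(X)$ of finitely supported functions. The graph is *stochastically complete* if bounded solutions of $\partial_tu+\Delta u=0$ are determined by their initial values.

The *anti-tree* with sphere sizes $s_0=1,s_1,s_2,\dots$ has all edges between consecutive spheres and no others.

### 1.1 Essential self-adjointness

**Previous results.** Weber [We], Wojciechowski [Wo1] and Jorgensen [J] proved that $\Delta$ is essentially self-adjoint. Keller and Lenz [KL, Theorem 6] allowed potentials bounded below, general edge weights, and any measure giving infinite mass to infinite paths.

The general criteria for potentials unbounded below depend on the vertex degrees.

- Golénia [Go, Proposition 2.2] (see also [Sch]) requires, for some $\lambda\in\mathbb R$ and $\gamma>0$ and along every infinite walk $(x_j)$,
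$$\sum_n\prod_{j<n}\Bigl|1+\frac{V(x_j)+\lambda+i\gamma}{\deg x_j}\Bigr|^2=\infty. \tag{1}$$
- Milatovic and Truc [MT] require completeness of a degree-weighted path metric, shortened according to the potential.
- Milatovic [Mi] requires an intrinsic metric $\rho$ on whose balls the degree is bounded. Here *intrinsic* means $\sum_{y\sim x}\rho(x,y)^2\le1$ for all $x$. He then allows $V\ge -C-C\rho(o,\cdot)^2$.

To my knowledge, the best lower bound on $V$ known to suffice on *all* graphs was a constant. We determine the exact threshold.

**Theorem 1.** *Let $q:[0,\infty)\to[1,\infty)$ be nondecreasing. The following are equivalent.*

1. $\displaystyle\sum_{n\ge1}\frac1{n\,q(n)}=\infty$.
2. *On every graph, $\Delta+V$ is essentially self-adjoint for every real $V\ge -q(d)$.*
3. *On every anti-tree, $\Delta-q(d)$ is essentially self-adjoint.*

Thus $V\ge-C\log(2+d)$ is always sufficient, while $V=-\log^{1+\varepsilon}(2+d)$ fails on some graph.

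The sufficiency holds in the generality of [KL], and with magnetic fields. Let $X$ be countable and $m:X\to(0,\infty)$. Let $b\ge0$ be a symmetric edge weight with zero diagonal, defining a connected graph that need not be locally finite. Assume that
$$\sum_yb(x,y)<\infty,\qquad \sum_y \frac{b(x,y)^2}{m(y)}<\infty\qquad(x\in X).$$
For real antisymmetric $\theta$ and real $V$, the operator
$$Hf(x)=\frac1{m(x)}\sum_yb(x,y)\bigl(f(x)-e^{i\theta(x,y)}f(y)\bigr)+V(x)f(x)$$
is then symmetric on $C_c(X)\subset\ell^2(X,m)$. Let $\ell(x)$ be the infimum of the measures of the vertex sets of paths from $o$ to $x$. A *ray* is an infinite self-avoiding path.

**Theorem 2.** *Suppose that every ray has infinite measure. If $V\ge-q(\ell)$, where $q\geq1$ is nondecreasing and $\sum 1/(nq(n))=\infty$, then $H$ is essentially self-adjoint.*

### 1.2 Uniqueness of bounded solutions

**Previous results.** Weber [We] proved stochastic completeness when $\Delta d\ge-C$. Huang [Hu, §5.1] weakened this to $\Delta d\ge-K(d)$, with $K$ increasing and $\sum1/K(r)=\infty$.

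Grigor'yan, Huang and Masamune [GHM] proved that $|B_r|\le Cr^3$ suffices. Wojciechowski [Wo2] found incomplete anti-trees of growth $r^{3+\varepsilon}$.

For intrinsic metrics with finite balls $B_r^\rho$, Folz [Fo] and Huang, Keller and Schmidt [HKS] proved the first test below. Gu, Hao, Huang and Sun [GHHS] recently proved the second, for complete intrinsic path metrics:
$$\int^\infty\frac{r\,dr}{\log(e+|B^\rho_r|)}=\infty,\qquad \int^\infty\frac{r\,dr}{\log(e+\operatorname{Cap}B^\rho_r)}=\infty. \tag{2}$$
Here $\operatorname{Cap}$ is the capacity to infinity. See [Wo3] for a survey.

We allow the Weber–Huang inequality to fail, and measure the failure in two ways. Fix a nondecreasing $K:\mathbb N_0\to[1,\infty)$. For $F\subset E$, let $\Delta^F$ be the Laplacian with the edges of $F$ deleted. The function $d$ remains the distance in $G$. Define
$$N_K(r)=\min\bigl\{|F|:\ \Delta^Fd\ge-K(d)\text{ on }B_{r-1}\bigr\},\qquad D_K(r)=\sum_{x\in B_{r-1}}\bigl(\Delta d(x)+K(d(x))\bigr)_- .$$

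**Theorem 3.** *Each of the following conditions implies that $G$ is stochastically complete.*

**(a)** $\displaystyle\sum_{r\ge1}\frac1{K(r)+\sqrt{N_K(r)/r^3}}=\infty$.

**(b)** $\displaystyle\sum_{r\ge1}\frac1{K(r)+\sqrt{D_K(r)}/r}=\infty$.

**(c)** *There are finite sets $U_1,U_2,\dots$ containing $o$ whose edge boundaries $\Pi_k$ are pairwise disjoint and satisfy*
$$\sum_{r\ge1}\frac{r^2}{\sqrt{|\Pi_1|}+\dots+\sqrt{|\Pi_r|}}=\infty .$$

**(d)** $\displaystyle\sum_{r\ge1}r^2/|B_r|=\infty$. *In particular, $\liminf|B_r|/r^3<\infty$ suffices.*

**(e)** *$G$ is $p$-parabolic for some $1<p<5$, that is,*
$$\inf\Bigl\{\sum_{xy\in E}|\psi(x)-\psi(y)|^p:\ \psi\in C_c(X)\text{ real},\ \psi(o)=1\Bigr\}=0 .$$

The criteria of Weber and Huang are the case $D_K\equiv0$ of (b). Condition (b) allows, for example, their inequality with $K(r)=1+r$ to be violated by a total amount $O(r^4\log^2r)$ in $B_r$.

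Condition (c) is an analogue of the Nash-Williams recurrence test. Regular cases of (d), such as $|B_r|\le Cr^3\log r$, can also be deduced from (2). Section 6 shows that (d) can hold while (2) fails for every intrinsic metric.

**Theorem 4 (sharpness).** *Let $v$ and $D$ be positive and nondecreasing.*

1. *If $\sum r^2/v(r)<\infty$, some stochastically incomplete graph has $|B_r|\le v(r)$ for all large $r$.*
2. *If $\sum r/\sqrt{D(r)}<\infty$, some stochastically incomplete graph has $\sum_{B_{r-1}}(\Delta d)_-\le D(r)$ for all large $r$.*
3. *Some stochastically incomplete graph is $5$-parabolic.*

## 2. Proof of Theorem 2

As in the classical Levinson–Sears argument, we compare the real and imaginary parts of an energy identity. Here the cutoffs are functions of the modulus of the solution, so no bound on the degrees is needed.

For $\chi:[0,\infty)\to[0,1]$ and $z,w\in\mathbb C$, put
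$$\Gamma_\chi(z,w)=(z-w)\,\overline{\bigl(\chi(|z|)z-\chi(|w|)w\bigr)} .$$
For $t>0$, define
$$f(a)=\min\{(a-t)_+,2t\},\qquad \zeta(a)=f(a)/a,\qquad \eta(a)=\min\{(a/t-2)_+,1\},$$
with $\zeta(0)=0$. Both $\zeta$ and $\eta$ take values in $[0,1]$ and vanish on $[0,t]$.

**Lemma 5.** *For all $z,w\in\mathbb C$, we have $|\operatorname{Im}\Gamma_\eta(z,w)|\le8\operatorname{Re}\Gamma_\zeta(z,w)$.*

*Proof.* By symmetry, assume $a=|z|\ge c=|w|$. Write $z\bar w=ac\,e^{i\vartheta}$ and $\lambda=\eta(a)-\eta(c)\ge0$. Expanding gives
$$|\operatorname{Im}\Gamma_\eta|=\lambda ac|\sin\vartheta|,$$
$$\operatorname{Re}\Gamma_\zeta=\bigl(f(a)-f(c)\bigr)(a-c)+\bigl(f(a)c+f(c)a\bigr)(1-\cos\vartheta)\ge0 .$$
We may assume $\lambda>0$. Then $a>2t$ and $c<3t$, so $f(a)\ge t$. Since $t\eta'\le f'\le1$ almost everywhere,
$$t\lambda\le f(a)-f(c)\le a-c.$$
Using $1-\cos\vartheta\ge\frac12\sin^2\vartheta$, we get
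$$\operatorname{Re}\Gamma_\zeta\ge t\lambda(a-c)+\tfrac12tc\sin^2\vartheta .$$
On the other hand,
$$\lambda ac|\sin\vartheta|\le\lambda(a-c)c+\tfrac12c^2\lambda^2+\tfrac12c^2\sin^2\vartheta
\le\bigl(3+\tfrac92\bigr)t\lambda(a-c)+\tfrac32tc\sin^2\vartheta .$$
The lemma follows. ∎

Suppose that $H$ is not essentially self-adjoint. Then there is $u\in\ell^2(X,m)$ with $\|u\|=1$ and $H^*u=\pm iu$. Testing against point masses gives $Hu=\pm iu$ pointwise. The sums $\sum_yb(x,y)|u(y)|$ converge by Cauchy–Schwarz.

Choose $x_0$ with $u(x_0)\ne0$. Choose $t_0>0$ with $3t_0\le|u(x_0)|$ and $\ell(x_0)\le t_0^{-2}$. Fix $0<t\le t_0$.

**Step 1: a superlevel component.** Let $\Omega$ be the connected component of $\{|u|>t\}$ containing $x_0$. Then $m(\Omega)\le t^{-2}$, so $\Omega$ contains no ray. Every $x\in\Omega$ is joined to $x_0$ inside $\Omega$, so
$$\ell(x)\le\ell(x_0)+m(\Omega)\le2t^{-2}.$$
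Therefore
$$V\ge-q(2t^{-2})\quad\text{on }\Omega. \tag{3}$$

**Step 2: reduction to a finite set.** For every $\varepsilon>0$ there is a finite set $U$ with $x_0\in U\subset\Omega$ and
$$\sum_{x\in U}\ \sum_{y\in\Omega\setminus U}b(x,y)|u(x)||u(y)|\le\varepsilon. \tag{4}$$
To see this, choose for each $x\in\Omega$ a finite set $A_x$ of neighbours of $x$ in $\Omega$ such that
$$\sum_{x\in\Omega}\ \sum_{y\in\Omega\setminus A_x}b(x,y)|u(x)||u(y)|\le\varepsilon.$$
Let $U$ consist of the vertices reachable from $x_0$ by steps $x\to y\in A_x$. If $U$ were infinite, König's lemma would give a ray in $\Omega$. So $U$ is finite, and (4) holds because $A_x\subset U$ for $x\in U$.

**Step 3: the energy identity.** Let $\chi\in\{\eta,\zeta\}$. Multiply the equation at $x$ by $m(x)\chi(|u(x)|)\overline{u(x)}$ and sum over $x\in U$. For an edge $xy$ with $x\in U$, put $z=u(x)$ and $w=e^{i\theta(x,y)}u(y)$. There are three cases.

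- If $y\in U$, the two endpoints together contribute $b(x,y)\Gamma_\chi(z,w)$.
- If $y\notin\Omega$, then $|w|\le t$ and $\chi(|w|)=0$. The contribution is again $b(x,y)\Gamma_\chi(z,w)$.
- If $y\in\Omega\setminus U$, the contribution is $b(x,y)\chi(|z|)(|z|^2-w\bar z)$.

Write $\sum'$ for the sum over unoriented edges of the first two kinds. By (4),
$$\sum_Um\,(\pm i-V)\,\chi(|u|)\,|u|^2={\sum}'\,b\,\Gamma_\chi+R_\chi,\qquad \operatorname{Re}R_\chi\ge-\varepsilon,\quad|\operatorname{Im}R_\chi|\le\varepsilon .$$

Take imaginary parts with $\chi=\eta$. Since $\eta(|u(x_0)|)=1$,
$$m(x_0)|u(x_0)|^2\le{\sum}'\,b\,|\operatorname{Im}\Gamma_\eta|+\varepsilon .$$
Take real parts with $\chi=\zeta$. By (3) and $f\le2t$,
$${\sum}'\,b\operatorname{Re}\Gamma_\zeta\le2t\,q(2t^{-2})\sum_{|u(x)|>t}m(x)|u(x)|+\varepsilon .$$
Combine these with Lemma 5 and let $\varepsilon\to0$. This gives
$$\frac{m(x_0)|u(x_0)|^2}{t\,q(2t^{-2})}\le16\sum_{|u(x)|>t}m(x)|u(x)|\qquad(0<t\le t_0).$$

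**Step 4: integration in $t$.** By Tonelli's theorem, the integral of the right side over $(0,\infty)$ is $16\|u\|^2=16$. But
$$\int_0^{t_0}\frac{dt}{t\,q(2t^{-2})}=\frac12\int_{2/t_0^2}^\infty\frac{dr}{r\,q(r)}=\infty .$$
This contradiction proves Theorem 2. ∎

## 3. Proof of Theorem 1

For the counting measure, $\ell=d+1$. So Theorem 2 shows that statement 1 implies statement 2, which trivially implies statement 3.

Now assume $\sum1/(nq(n))<\infty$. We construct an anti-tree on which $\Delta-q(d)$ is not essentially self-adjoint.

**An oscillating sequence.** For $n\ge1$, let $z_n=\sqrt n\,e^{i\phi_n}$, where
$$\phi_1=0,\qquad\phi_{n+1}-\phi_n=\arcsin\frac1{2\sqrt{n(n+1)}} .$$
Then, for some constant $c$,
$$\operatorname{Im}(\bar z_nz_{n+1})=\tfrac12,\qquad \phi_n=\tfrac12\log n+c+o(1). \tag{5}$$
For $n\ge2$, the numbers $\tau_n=(z_{n+1}+z_{n-1})/z_n$ are bounded. They are real by (5). Define
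$$\sigma_n=2\sum_{k=1}^n\operatorname{Im}(\bar z_kz_n)\,q(k)=2\sqrt n\sum_{k=1}^n\sqrt k\,\sin(\phi_n-\phi_k)\,q(k).$$
Then
$$\sigma_{n+1}+\sigma_{n-1}-\tau_n\sigma_n=q(n)\qquad(n\ge2). \tag{6}$$
Indeed, the terms with $k\le n-1$ cancel by the definition of $\tau_n$. The only other nonzero term is $2\operatorname{Im}(\bar z_nz_{n+1})q(n)=q(n)$.

**A lower bound for $\sigma_n$.** For large $n$, (5) gives the following.

- The sine is nonnegative for $n/100\le k\le n$, because $\frac12\log100<\pi$.
- It is at least $\frac12$ for $n/16\le k\le n/4$, because $[\log2,\log4]\subset(\pi/6,\pi/2)$. There are at least $n/6$ such $k$, and each has $\sqrt k\,q(k)\ge\frac14\sqrt n\,q(n/16)$.

The terms with $k<n/100$ contribute at least $-(n/100)^{3/2}q(n/16)$ to the last sum. Hence, for large $n$,
$$\sigma_n\ge2\Bigl(\frac1{48}-\frac1{1000}\Bigr)n^2q(n/16)\ge\frac{n^2q(n/16)}{30}. \tag{7}$$

**The graph.** Take the anti-tree with $s_0=1$ and $s_n=\max\{1,\lceil\sigma_n\rceil\}$ for $n\geq1$. By (7), $s_n-\sigma_n$ is bounded. Put $u(o)=0$ and $u=z_n/s_n$ on $S_n$. Again by (7),
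$$\|u\|^2=\sum_{n\ge1} n/s_n<\infty.$$
On $S_n$ with $n\ge2$, equation (6) gives
$$\Delta u=(s_{n+1}+s_{n-1}-\tau_ns_n)\,u=\bigl(q(n)+O(1)\bigr)u .$$
For $H=\Delta-q(d)$ we therefore have $Hu\in\ell^2$. Thus $u\in\operatorname{dom}H^*$ and $H^*u=Hu$.

In $\sum_{B_n}(Hu)\bar u$, the potential and the edges inside $B_n$ contribute real terms. Hence, for $n\geq1$,
$$\operatorname{Im}\sum_{B_n}(Hu)\bar u=\operatorname{Im}\Bigl[s_ns_{n+1}\Bigl(\frac{z_n}{s_n}-\frac{z_{n+1}}{s_{n+1}}\Bigr)\frac{\bar z_n}{s_n}\Bigr]=-\frac12 .$$
Letting $n\to\infty$ shows that $\langle H^*u,u\rangle$ is not real. So $H^*$ is not symmetric, and $H$ is not essentially self-adjoint. ∎

## 4. A gradient estimate valid on every simple graph

The next proposition is the main ingredient of Theorem 3.

**Proposition 6.** *Let $g:X\to[0,\infty)$ satisfy $\sum g\le1$ and $\sum(\Delta g)_+\le1$. For an edge $e=xy$, put $\delta(e)=|g(x)-g(y)|$, and let*
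$$T_J=\sum_{e:\ \delta(e)>2^{-J}}\delta(e).$$
*Then $\sum_{J\ge0}2^{-J/2}\,T_J^2<\infty$.*

*Proof.* **Step 1: flux through a level.** For $t>0$, the set $\{g>t\}$ is finite. Summing $\Delta g$ over it gives
$$\sum_{e=xy:\ g(y)\le t<g(x)}\delta(e)\le1 .$$
Say that an edge *lies in* an interval $I$ if the values of $g$ at both endpoints belong to $I$. Integrating over $t\in I\cap(0,\infty)$ gives
$$\sum_{e\text{ lies in }I}\delta(e)^2\le|I|. \tag{8}$$

**Step 2: one scale.** Fix $j\ge0$ and put $h=2^{-j}$. Let
$$E_j=\{e:\ h/8<\delta(e)\le h/4\},\qquad M_j=\sum_{e\in E_j}\delta(e).$$

We use the standard one-third shift from dyadic harmonic analysis. For $\xi\in\{0,\frac13\}$, let $\mathcal D_j^\xi$ be the partition of $\mathbb R$ into the intervals $[\xi+kh,\xi+(k+1)h)$, $k\in\mathbb Z$. For fixed $\xi$, these partitions are nested as $j$ increases.

The endpoint sets of $\mathcal D_j^0$ and $\mathcal D_j^{1/3}$ are at distance $h/3$ from each other. Hence every edge of $E_j$ lies in an interval of at least one of the two partitions.

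For $I\in\mathcal D_j^\xi$, let $n(I)=|\{x:g(x)\in I\}|$. Let $\mu(I)$ be the sum of $\delta(e)$ over the edges of $E_j$ lying in $I$. By (8), $\mu(I)\le8$. Since the graph is simple, at most $n(I)^2$ edges lie in $I$. Therefore
$$\mu(I)\le8\min\{1,h\,n(I)^2\}.$$

Let $I_0$ be the interval of $\mathcal D_j^\xi$ containing $0$, and let $I_1,I_2,\dots$ be the successive intervals to its right. All points of $I_i$ exceed $(i-1)h$. Put
$$a_i=\min\{1,h\,n(I_i)^2\},\qquad A_j^\xi=\sum_{i\ge2}a_i.$$
Then
$$M_j\le32+8A_j^0+8A_j^{1/3}. \tag{9}$$
Since $0\le a_i\le1$,
$$(A_j^\xi)^2\le2\sum_{i\ge2}a_i\sum_{l=2}^ia_l\le2\sum_{i\ge2}(i-1)a_i .$$

Let $\omega(s)=\min\{s,1/s\}$, with $\omega(0)=\omega(\infty)=0$. For a vertex $x$, put $\nu_j^\xi(x)=\sqrt h\,n(I)$, where $I\in\mathcal D_j^\xi$ contains $g(x)$. Since $\min\{1,s^2\}=s\,\omega(s)$, for $i\ge2$ we have
$$\sqrt h\,(i-1)a_i=(i-1)h\;n(I_i)\,\omega\bigl(\sqrt h\,n(I_i)\bigr)\le\sum_{x:\ g(x)\in I_i}g(x)\,\omega\bigl(\nu_j^\xi(x)\bigr).$$
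Consequently
$$2^{-j/2}(A_j^\xi)^2\le2\sum_xg(x)\,\omega\bigl(\nu^\xi_j(x)\bigr). \tag{10}$$

**Step 3: summing over scales.** Nestedness gives $\nu_{j+1}^\xi(x)\le\nu_j^\xi(x)/\sqrt2$. Treat separately the indices with $\nu_j^\xi(x)\ge1$ and those with $\nu_j^\xi(x)<1$. This gives
$$\sum_j\omega\bigl(\nu_j^\xi(x)\bigr)\le2\sum_{k\ge0}2^{-k/2}<7 .$$
By (10), $\sum_j2^{-j/2}(A_j^\xi)^2\le14$. By (9), the sequence $(2^{-j/4}M_j)$ belongs to $\ell^2$.

Only finitely many edges have $\delta(e)>\frac14$, since each of them meets the finite set $\{g>\frac14\}$. Thus $T_J\le C+\sum_{j\le J}M_j$, and
$$2^{-J/4}T_J\le C\,2^{-J/4}+\sum_{j\le J}2^{-(J-j)/4}\,\bigl(2^{-j/4}M_j\bigr).$$
The right side belongs to $\ell^2$ by Young's convolution inequality. ∎

**Corollary 7.** *Let $g$ be as above, $\varepsilon>0$ and $\mathcal R\subset\{1,2,\dots\}$. Suppose that for each $r\in\mathcal R$ a finite edge set $F_r$ satisfies $\sum_{e\in F_r}\delta(e)\ge\varepsilon r$. Then*
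$$\sum_{r\in\mathcal R}\sqrt{r^3/|F_r|}<\infty .$$

*Proof.* Since $\delta\le1$, we have $|F_r|\ge\varepsilon r$. Define the integer $J=J(r)\ge1$ by
$$2^{J-1}<\frac{2|F_r|}{\varepsilon r}\le2^J.$$
The edges of $F_r$ with $\delta(e)\le2^{-J}$ contribute at most $\varepsilon r/2$. Hence $r\le2T_J/\varepsilon$. Also $\sqrt{r^3/|F_r|}\le2\varepsilon^{-1/2}\,2^{-J/2}\,r$. Grouping the terms by $J$ gives
$$\sum_{r\in\mathcal R}\sqrt{\frac{r^3}{|F_r|}}\le2\varepsilon^{-1/2}\sum_J2^{-J/2}\sum_{1\le r\le2T_J/\varepsilon}r\le8\varepsilon^{-5/2}\sum_J2^{-J/2}T_J^2<\infty .\qquad∎$$

## 5. Proof of Theorem 3

Assume that $G$ is stochastically incomplete. We show that each of (a)–(e) fails.

Let $p_t(x,y)$ be the minimal heat kernel. It is positive, symmetric and sub-Markovian. Stochastic completeness is equivalent to $\sum_yp_t(x,y)=1$ for all $t>0$ and all $x$; see [Wo1, Theorem 3.1.3] or [KL, Theorem 1]. By positivity and the semigroup property, our assumption gives $\sum_yp_t(o,y)<1$ for all large $t$.

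As in [GHHS], we study the current of the resolvent. Put
$$g(x)=\int_0^\infty e^{-t}p_t(o,x)\,dt .$$
Then $g\ge0$, $\Delta g+g=\mathbf 1_{\{o\}}$, and $\alpha:=1-\sum g>0$. In particular, Proposition 6 and Corollary 7 apply to $g$.

If $\psi\in C_c(X)$ and $0\le\psi\le\psi(o)$, summation by parts gives
$$\sum_{xy\in E}\bigl(\psi(x)-\psi(y)\bigr)\bigl(g(x)-g(y)\bigr)=\psi(o)-\sum_x\psi(x) g(x)\ge\alpha\,\psi(o). \tag{11}$$

**Condition (a).** Let $F_r$ attain the minimum $N_K(r)$, and take $\psi=(r-d)_+$. On $B_{r-1}$ we have $\Delta^{F_r}\psi=-\Delta^{F_r}d\le K(d)$. Elsewhere $\psi=0$, so $\Delta^{F_r}\psi\le0$.

In (11), the edges outside $F_r$ contribute $\sum_x g(x)\Delta^{F_r}\psi(x)$. Each $e\in F_r$ contributes at most $\delta(e)$. Hence
$$\alpha r\le\sum_{e\in F_r}\delta(e)+\Lambda(r),\qquad\Lambda(r):=\sum_{x\in B_{r-1}}K(d(x))\,g(x). \tag{12}$$

Let $\mathcal R=\{r\ge1:\Lambda(r)<\alpha r/2\}$. By (12) and Corollary 7,
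$$\sum_{r\in\mathcal R}\sqrt{r^3/N_K(r)}<\infty. \tag{13}$$

To handle the other radii, put
$$L(s)=\sum_{x:\ K(d(x))<1/s}K(d(x))\,g(x)\qquad(s>0).$$
Suppose that $r\notin\mathcal R$ and $K(r)<1/s$. Since $K$ is nondecreasing, $r\le2\Lambda(r)/\alpha\le2L(s)/\alpha$. So there are at most $2L(s)/\alpha$ such positive integers $r$. Integrating in $s$ gives
$$\sum_{r\notin\mathcal R}\frac1{K(r)}\le\frac2\alpha\int_0^\infty L(s)\,ds=\frac2\alpha\sum_xg(x)<\infty. \tag{14}$$
By (13) and (14), the series in (a) converges.

**Condition (b).** Replacing $K$ by $\lceil K\rceil\le2K$ does not increase $D_K$, so it preserves (b). We may therefore assume that $K$ is integer-valued. It is enough to prove
$$N_K(r)\le rD_K(r), \tag{15}$$
because then (b) implies (a).

Let $n_\pm(x)$ be the number of neighbours of $x$ in $S_{d(x)\pm1}$, so that $-\Delta d=n_+-n_-$. Put $\beta=(n_+-n_--K(d))_+$.

Process the spheres $S_0,\dots,S_{r-1}$ in order. If $i(x)$ inward edges at $x$ have already been deleted, delete $\min\{n_+(x),\,i(x)+\beta(x)\}$ outward edges at $x$. Afterwards either no outward edge remains at $x$, or the remaining outward edges outnumber the remaining inward edges by
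$$n_+(x)-n_-(x)-\beta(x)\le K(d(x)).$$
So the deleted set $F$ satisfies $\Delta^Fd\ge-K(d)$ on $B_{r-1}$.

By induction on $k<r$, at most $\sum_{B_k}\beta\le D_K(r)$ edges are deleted between $S_k$ and $S_{k+1}$. This proves (15).

**Condition (c).** Taking $\psi=\mathbf 1_{U_k}$ in (11) gives $\sum_{e\in\Pi_k}\delta(e)\ge\alpha$. Put $W(r)=\sum_{k\le r}\sqrt{|\Pi_k|}$.

At least $r/2$ indices $k\le r$ satisfy $\sqrt{|\Pi_k|}\le2W(r)/r$. Let $F_r$ be the union of the corresponding sets $\Pi_k$. Since they are disjoint,
$$\sum_{e\in F_r}\delta(e)\ge\frac{\alpha r}2,\qquad|F_r|\le\frac{2W(r)^2}r .$$
Corollary 7 gives $\sum r^2/W(r)<\infty$.

**Condition (d).** Apply (c) with $U_k=B_{k-1}$. Then
$$\sqrt{|\Pi_k|}\le\sqrt{|S_{k-1}||S_k|}\le\tfrac12\bigl(|S_{k-1}|+|S_k|\bigr).$$
Hence $W(r)\le|B_r|$, and $\sum r^2/|B_r|<\infty$. The last assertion of (d) follows from
$$\sum_{R/2<r\le R}\frac{r^2}{|B_r|}\ge\frac{R^3}{8|B_R|}.$$

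**Condition (e).** Let $p'=p/(p-1)$, so $p'>5/4$. Proposition 6 gives $T_J=O(2^{J/4})$. Thus
$$\sum_e\delta(e)^{p'}\le\sum_{J\ge0}2^{-J(p'-1)}T_{J+1}<\infty .$$
Given a real $\psi\in C_c(X)$ with $\psi(o)=1$, truncate it to $[0,1]$. This does not increase its $p$-energy. By (11) and Hölder's inequality, that energy is at least $(\alpha/\|\delta\|_{p'})^p>0$. So $G$ is not $p$-parabolic. ∎

## 6. Sharpness and comparison with earlier criteria

### Proof of Theorem 4

By Wojciechowski [Wo2] (see also [Hu, §5.3]), an anti-tree is stochastically complete if and only if $\sum_n|B_n|/(s_ns_{n+1})=\infty$. If $(s_n)$ is nondecreasing, then $|B_n|\le(n+1)s_n$. Such an anti-tree is therefore incomplete whenever
$$\sum_n\frac{n+1}{s_n}<\infty. \tag{16}$$

**Part 1.** Put $a_k=8^k/v(2^k)$. For $k\geq1$, the sum of $r^2/v(r)$ over $2^{k-1}<r\le2^k$ is at least $a_k/8$. Hence $\sum a_k<\infty$, and in particular $v(n)/n^3\to\infty$.

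Let $c_k=\sum_{j\geq0}2^{-|k-j|}a_j$. Then $c_k\ge a_k$, $c_{k+1}\le2c_k$ and $\sum c_k<\infty$. Define
$$s_n=\bigl\lceil4^{k-1}/c_k\bigr\rceil\qquad(2^k\le n<2^{k+1}).$$
This sequence is nondecreasing, and $\sum_{n\ge1}(n+1)/s_n\le8\sum c_k$. So (16) holds. Moreover $s_n\le1+v(n)/(2n)$, which gives
$$|B_n|\le1+n+v(n)/2\le v(n)$$
for large $n$.

**Part 2.** Use the same construction with $v(r)=r\sqrt{D(r)}$. Then $s_r\le\sqrt{D(r)}$ for large $r$. With $s_{-1}=0$, we get for large $r$
$$\sum_{B_{r-1}}(\Delta d)_-=\sum_{n<r}s_n(s_{n+1}-s_{n-1})=s_{r-1}s_r\le D(r).$$

**Part 3.** Take $s_n=\lceil n^2\log^2(n+1)\rceil$ for $n\geq1$. Then (16) holds, while
$$L_R:=\sum_{n<R}(s_ns_{n+1})^{-1/4}\to\infty.$$
Let $\psi$ be the radial function that equals $1$ at $o$, drops by $(s_ns_{n+1})^{-1/4}/L_R$ from $S_n$ to $S_{n+1}$ for $n<R$, and vanishes thereafter. Its $5$-energy is $L_R^{-4}$, which tends to $0$. ∎

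### The new criteria are not contained in those of Section 1

Let $\rho$ be any intrinsic metric on an anti-tree. For $x\in S_{j-1}$, Cauchy–Schwarz shows that the mean of $\rho(x,\cdot)$ over $S_j$ is at most $s_j^{-1/2}$. The triangle inequality then gives
$$\frac1{s_n}\sum_{x\in S_n}\rho(o,x)\le\sum_{j=1}^ns_j^{-1/2}. \tag{17}$$

**Self-adjointness.** Take $s_n=(n+1)^3$ and $V=-\log(2+d)$. Theorem 1 applies.

By (17), every intrinsic metric has a ball that meets all spheres, and the degree is unbounded on that ball. The degree-weighted path metric is incomplete, since $\sum s_n^{-1/2}<\infty$. So [Mi] and [MT] do not apply.

For fixed $\lambda$ and $\gamma$, the factors in (1) are smaller than $1$ at all sufficiently distant vertices. Hence (1) fails for a walk that alternates between two distant neighbours.

**Stochastic completeness.** Let $R_0=0$ and $R_k=2^{k^3}$ for $k\geq1$. Take $s_n=R_k^2$ for $R_{k-1}<n\le R_k$. Since $|B_{R_k}|\le1+R_k^3$, Theorem 3(d) applies to every graph with these sphere sizes. The curvature, cubic growth and intrinsic tests all fail on the corresponding anti-tree.

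- The ratio $|B_r|/r^3$ is unbounded along $r=R_{k-1}+1$.
- For $k\geq2$, we have $-\Delta d\ge R_k^2/2$ on $S_{R_{k-1}}$. So every nondecreasing $K\geq1$ with $\Delta d\ge-K(d)$ has $\sum1/K(r)<\infty$.
- By (17), $B^\rho_{2k}$ contains at least half of $S_{R_k}$. The uniformly spread outward unit flow from that subset has energy at most $2\sum_{j\ge R_k}j^{-4}=O(R_k^{-3})$. By Thomson's principle, $\operatorname{Cap}B^\rho_{2k}\ge cR_k^3$. Thus both logarithms in (2) grow at least like $r^3$, and both integrals converge for every intrinsic metric.
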